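\documentclass[11pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}\def\E{\mathbb{E}}\def\C{\mathbb{C}}\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}
\def\cM{\mathcal{M}}\def\cB{\mathcal{B}}\def\cP{\mathcal{P}}
\def\ep{\varepsilon}\def\lam{\lambda}\def\mm{\mathfrak{m}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Random combinatorial matrices are determined by\\ polylogarithmically many spectra}
\author{Claude}
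\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be uniformly distributed either on all $n\times n$ matrices with entries in $\{0,1\}$, or on those with exactly $d$ ones in each row, where $d\le n/2$ is proportional to $n$. We prove that, with high probability, $M$ is determined within its family, up to a simultaneous permutation of rows and columns, by its spectrum together with the spectra of the matrices obtained by changing one entry in a corner of side $\lceil\log^{10}n\rceil$. As an application, the spectrum of a random digraph has entropy $n^{2-o(1)}$. The proof uses distance estimates for the shifted matrices $M-zI$, uniform in $z$, to bound an integer similarity between two candidate matrices.
\end{abstract}

\tableofcontents

\section{Introduction}

Write $\cM_n$ for the set of $n\times n$ matrices with entries in $\{0,1\}$, and $\cM_{n,d}$ for the subset in which every row contains exactly $d$ ones. These are the adjacency matrices of all digraphs on $n$ labeled vertices, loops allowed, and of those with all out-degrees equal to $d$. A uniformly random element of $\cM_{n,d}$ is known as a \emph{random combinatorial matrix}. By the circular law \cite{TV,NV,LLY}, nearly all matrices in either family have approximately the same spectrum, provided that $d$ is not too small. We study the opposite question: how much do the exact eigenvalues say about the matrix?

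Let $\chi_M$ be the characteristic polynomial of $M$, and let $M^{ab}$ be obtained from $M$ by replacing the entry $M_{ab}$ with $1-M_{ab}$. Call $M$ and $M'$ \emph{$r$-cospectral} if
\[
\chi_M=\chi_{M'}\qquad\text{and}\qquad \chi_{M^{ab}}=\chi_{(M')^{ab}}\quad\text{for all }a,b\le r .
\]
Relabeling the vertices $r+1,\dots,n$ produces an $r$-cospectral matrix. Our main theorem says that, already for polylogarithmic $r$, there is usually no other way to produce one.

\begin{thm}\label{thm:main}
Fix $p\in(0,1/2]$, let $n$ be sufficiently large, and put $r=\lceil\log^{10}n\rceil$. Let $\cM$ be either $\cM_n$, or $\cM_{n,d}$ with $pn\le d\le n/2$, and let $M$ be uniform on $\cM$. Then, with probability at least $1-8/n$, every $M'\in\cM$ that is $r$-cospectral with $M$ has the form
\[
M'=PMP^{-1},
\]
where $P$ is a permutation matrix fixing the first $r$ coordinates.
\end{thm}

\begin{remark}
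The spectra enter the proof only through the numbers $(M^k)_{ab}$ with $a,b\le r$ and $k<2n$. So almost every digraph is also determined by the numbers of walks between $r$ marked vertices.
\end{remark}

\begin{remark}
The theorem has no analogue for real matrices. The numbers $(M^k)_{ab}$ with $a,b\le r$ are invariant under conjugation by $GL_{n-r}(\R)$, so they fix only $O(rn)$ of the $n^2$ real parameters. The remaining ones are fixed by the requirement that all entries be $0$ or $1$.
\end{remark}

For symmetric matrices, questions of this kind have a long history. Van Dam and Haemers \cite{vDH,Hae} conjectured that almost all graphs are determined by their spectrum, and Vu \cite{Vu} made a parallel conjecture for random sign matrices. Both are open. Koval and Kwan \cite{KK} showed that exponentially many graphs are determined by their spectrum. More is known when some extra spectral information is allowed. Wang and Xu \cite{WX} used the spectrum of a graph together with that of its complement, and reduced the problem to the study of a rational orthogonal matrix conjugating one adjacency matrix to the other. Wang and Zhao \cite{WZ} and Zhao \cite{Zh} excluded such matrices with small denominators. Recently Xiang \cite{X1} proved that almost all graphs are determined by these two spectra; see also \cite{X2}.

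This theory rests on orthogonality. A similarity between two non-symmetric matrices ranges over a non-compact group, and its size has to be controlled before any union bound can start. We know of no earlier result showing that almost all non-symmetric $0/1$ matrices are determined by few spectra of this kind. Theorem~\ref{thm:main} is a counterpart of Xiang's theorem for digraphs, with polylogarithmically many spectra in place of two. We do not prove that a single spectrum suffices. However, the theorem implies that a single spectrum carries, up to a polylogarithmic factor, as much information as the matrix itself.

\begin{corollary}\label{cor:entropy}
Let $M$ be uniform on $\cM_n$. For large $n$, the Shannon entropy of $\chi_M$, in bits, is at least $n^2/(2\log^{20}n)$.
\end{corollary}

For comparison, exponential anti-concentration of the determinant \cite{KKS,Vu} gives a lower bound of order $n$. By Hadamard's inequality, no estimate for the determinant alone can give more than order $n\log n$.

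We now describe the proof. Suppose that $M$ and $M'$ are $r$-cospectral, and suppose for the moment that both are typical. Kalman's realization theorem \cite{Kal} gives a rational matrix $\Gamma$ with $\Gamma M=M'\Gamma$ that fixes the first $r$ coordinates. We show in three steps that $\Gamma$ is a permutation matrix.

The first step, which contains the main new idea, bounds $\Gamma$. Delete $s$ rows from $M-zI$, where $s<r$ is polylogarithmic. The resulting matrix has full rank for every $z\in\C$, and $\Gamma$ maps its kernel to the corresponding kernel for $M'$. Vectors in these kernels are spread out, so their norms are controlled by the coordinates that $\Gamma$ fixes. We represent the identity as an integral over $z$ of operators with range in the kernels (Lemma~\ref{lem:identity}). The representation is in the spirit of the Helffer--Sj\"ostrand formula, and its trace computes the degree of the bundle of Martin and Hermann \cite{MH}. Combined with distance estimates of the kind used for the circular law \cite{TV,LLY}, it shows that the average singular value of $\Gamma$ is $O(\sqrt{n/s})$. A matrix with independent entries of order one has average singular value of order $\sqrt n$, and the gain $\sqrt s$ is what makes counting possible.

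The second step shows that $\Gamma\in GL_n(\Z)$. For this we prove that $3s$ coordinate vectors generate $\Z^n$ as a $\Z[M]$-module. We adapt the ``watch list'' of primes of Nguyen and Wood \cite{NW} to the ring $\Z[x]$. Generation over $\C$, that is, controllability, was studied in \cite{LO}.

The third step is a union bound over $\Gamma$, in the spirit of \cite{WZ}. It is organized by the rank distance from $\Gamma$ to the signed permutation matrices. If the difference has many spread-out directions, we use Hal\'asz's inequality \cite{Hal}. If it has few, the number of candidates is small.

Finally, a counting argument removes the assumption that $M'$ is typical.

The paper is arranged as follows. Section~\ref{sec:prelim} collects notation and standard tools, and Section~\ref{sec:cor} deduces Corollary~\ref{cor:entropy}. The three steps occupy Sections~\ref{sec:kernels}, \ref{sec:integral} and \ref{sec:rigid}. They are combined in Section~\ref{sec:proof}, and Section~\ref{sec:open} states two conjectures.

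\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Notations}

Throughout, $M$ is uniform on $\cM$ and $n$ is large. Positive constants $C,c,C_0,\dots$ depend only on $p$. If $\cM=\cM_n$, we put $d=n/2$, so that $\E M=\frac dn\1\1^\top$ in both models. We write $[n]=\{1,\dots,n\}$ and $(a,b]=\{a+1,\dots,b\}$.

The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_{HS}$ and $\|\cdot\|_*$. Recall that $\|AB\|_*\le\|A\|_{HS}\|B\|_{HS}$. The submatrices of $A$ formed by the rows, respectively the columns, in a set $T$ are $A_{T,\cdot}$ and $A_{\cdot,T}$. The row space of $A$ is $\row A$, and $v_T$ is the restriction of a vector $v$ to $T$. Integrals over subsets of $\C$ are with respect to area. We fix
\[
\lam=\lceil\log^{1.1}n\rceil,\qquad s=\lam^8,\qquad t=\lam^9,\qquad O=(s,s+t].
\]
Then $\log n=o(\lam)$ and $3s\le s+t\le r$.

\subsection{Rows and columns}

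A random $0/1$ vector is called \emph{fair} if its coordinates are independent and have means in $[p/2,3/4]$.

\begin{lemma}\label{lem:compare}
\emph{(i)} The rows of $M$ are independent. Each has density at most $C\sqrt n$ with respect to a vector of i.i.d.\ Bernoulli$(d/n)$ variables. For fixed $\delta\in(0,1/2]$, any family of at most $\delta n$ columns has joint density at most $e^{\delta n}$ with respect to such i.i.d.\ entries.

\emph{(ii)} For each $J\subset[n]$ with $|J|\ge s$ there is an event $\cB_J$ of probability at least $1-e^{-cs}$, determined by the columns outside $J$, with the following property. Conditionally on these columns, on $\cB_J$, each column in $J$ is fair.
\end{lemma}

\begin{proof}
For $\cM_n$ there is nothing to prove. In $\cM_{n,d}$, a row is an i.i.d.\ vector conditioned to have sum $d$, and this event has probability at least $c/\sqrt n$. By the local limit theorem, the density of $m\le\delta n$ of its coordinates is at most
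\[
\frac{\max_i\P(\mathrm{Bin}(n-m,d/n)=i)}{\P(\mathrm{Bin}(n,d/n)=d)}\le\frac{1+o(1)}{\sqrt{1-\delta}}\le e^{\delta}.
\]
For (ii), let $\cB_J$ be the event that every row has between $p|J|/2$ and $3|J|/4$ ones in $J$. Hoeffding's inequality gives the probability bound. Given the other columns, the restrictions of the rows to $J$ are independent, and each is uniform among vectors with a known sum.
\end{proof}

Let $\cB$ be the intersection of the events $\cB_{[j]}$ and $\cB_{[s]\cup\{j\}}$ over $j\in(s,n]$. Then $\P(\cB)\ge1-e^{-cs}$. By \emph{exposing the columns} we mean revealing them in the order $n,n-1,\dots,s+1$. The event $\cB_{[j]}$ is decided before column $j$ is revealed. Hence, when bounding the probability of an event intersected with $\cB$, we may treat every exposed column as conditionally fair. We leave this intersection implicit, and add $\P(\cB^c)$ once, after all union bounds.

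\subsection{Anti-concentration and counting}

\begin{lemma}\label{lem:anti}
Let $\xi\in\{0,1\}^N$ be fair.
\begin{itemize}
\item[(a)] Over any field, $\xi$ lies in a given affine subspace of codimension $k$ with probability at most $(1-p/2)^k$.
\item[(b)] If the columns of an integer $k\times N$ matrix $B$ contain $m$ disjoint bases of $\Q^k$, then $\P(B\xi=y)\le(C/\sqrt m)^k$ for every $y$.
\item[(c)] If $V\subset\C^N$ is a subspace of codimension at least $s$ and $u\in\C^N$, then $\P(\dist(\xi+u,V)\le c\sqrt s)\le e^{-cs}$.
\item[(d)] If $v\in\C^N$ is a unit vector and $y\in\C$, then $\P(|\xi^\top v-y|\ge c)\ge c$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Odlyzko's observation \cite{Odl} that, on the subspace, some $k$ coordinates are determined by the others.

Part (b) is a form of Hal\'asz's inequality \cite{Hal,FJZ}. If $B_j$ are the columns of $B$, Fourier inversion bounds the probability by
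\[
\int_{[0,1]^k}\prod_j\exp\big(-c\sin^2(\pi\,\theta^\top B_j)\big)\,d\theta .
\]
Apply H\"older's inequality to the $m$ bases. A nonsingular integer matrix preserves Haar measure on the torus, so we obtain the bound $(\int_0^1e^{-cm\sin^2\pi x}dx)^k\le (C/\sqrt m)^k$.

In (c), the distance is a convex $1$-Lipschitz function of $\xi$ with second moment at least $cs$. Talagrand's inequality \cite[Theorem~2.1.13]{Tao} gives the claim; compare \cite[Section~3]{LLY}. Part (d) follows from the Paley--Zygmund inequality.
\end{proof}

\begin{lemma}\label{lem:count}
Let $k\le n$. The number of integer $k\times n$ matrices $B$ with entries bounded by $n$ and $\|B\|_*\le\tau$ is at most
\[
n^{Ck^2}\Big(C+\frac{C\tau}{k\sqrt n}\Big)^{kn}.
\]
\end{lemma}

\begin{proof}
There are at most $n^{Ck^2}$ choices of $\Sigma=BB^\top+nI$. Fix one, and put $f(X)=\tr X^\top\Sigma^{-1}X$. Then $f(B)\le k$, and $f(X)\le k/4$ whenever all entries of $X$ lie in $[-1/2,1/2]$. So the unit cubes centered at the matrices $B$ lie in the ellipsoid $\{f\le4k\}$. In terms of the singular values $\sigma_i$ of $B$, its volume is at most
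\[
(C/\sqrt n)^{kn}(\det\Sigma)^{n/2}\le C^{kn}\prod_{i\le k}\big(1+\sigma_i/\sqrt n\big)^n .
\]
The inequality of arithmetic and geometric means completes the proof.
\end{proof}

\section{Proof of Corollary~\ref{cor:entropy}}\label{sec:cor}

Let $\mathcal D$ be the list consisting of $\chi_M$ and the polynomials $\chi_{M^{ab}}$, $a,b\le r$, and let $\mathrm H$ denote entropy in bits. By Theorem~\ref{thm:main}, with probability at least $1-8/n$ the value of $\mathcal D$ is compatible with at most $n!$ matrices. Hence
\[
\mathrm H(\mathcal D)=\mathrm H(M)-\mathrm H(M\mid\mathcal D)\ge n^2-\log_2n!-8n .
\]
Each $M^{ab}$ is uniform on $\cM_n$, so $\mathrm H(\mathcal D)\le(r^2+1)\,\mathrm H(\chi_M)$. The corollary follows.\qed

\section{Kernels of shifted rectangular matrices}\label{sec:kernels}

Let $A$ be a square $0/1$ matrix, and let $\Pi$ be the coordinate projection that deletes the first $s$ coordinates. For $z\in\C$ put
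\[
H(z)=\Pi(A-zI),\qquad K(z)=\ker H(z).
\]
Whenever $H=H(z)$ has full row rank, put
\[
R=H^*(HH^*)^{-1},\qquad Q=I-RH,\qquad Z=Q\,\Pi^\top R^* .
\]
Then $Q$ is the orthogonal projection onto $K(z)$, the columns of $Z$ lie in $K(z)$, and $R^*R=(HH^*)^{-1}$. The columns of $R$ are indexed by the rows of $H$. The norm of a column of $R$ is the reciprocal of the distance from the corresponding row of $H$ to the span of the other rows.

Our matrices have order at most $n$, so $\|A\|\le n$. Also, $z\Pi v=\Pi Av$ for $v\in K(z)$. It follows that
\begin{equation}\label{eq:far}
\|R\|\le\frac2{|z|},\qquad\|Q\Pi^\top\|\le\frac n{|z|},\qquad\|v\|\le2\|v_{[s]}\|\ \text{ for } v\in K(z),\qquad\text{whenever }|z|\ge2n .
\end{equation}

\subsection{Norm and distances}

We record the required properties of $M$ as (P1)--(P8). The first is
\begin{itemize}
\item[(P1)] $\|M-\E M\|\le C_0\sqrt n$.
\end{itemize}
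With a suitable $C_0\ge1$, it holds with probability at least $1-3/n$. This is classical for $\cM_n$ \cite[Section~2.3]{Tao}, and it is part of \cite[Theorem~4.1]{LLY} for $\cM_{n,d}$.

\begin{lemma}\label{lem:dist}
With probability at least $1-e^{-cs}$, the following holds.
\begin{itemize}
\item[\emph{(P2)}] Let $A$ be $M$, or $M^\top$, or the principal submatrix of $M$ on $(2s,n]$. For every $z\in\C$, the matrix $H(z)$ has full row rank and all columns of $R(z)$ have norm at most $C/\sqrt s$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:far} we may assume $|z|\le2n$. Fix a point $z_0$ and a row of $H(z_0)$. The other rows span a subspace of codimension greater than $s$. By Lemma~\ref{lem:anti}(c), the distance to this subspace is at least $c\sqrt s$, except with probability $C\sqrt n\,e^{-cs}$. Here we use Lemma~\ref{lem:compare}(i) for a row of $M$, and Lemma~\ref{lem:compare}(ii) with $J=[s]\cup\{j\}$ for column $j$ of $M$.

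Take a union bound over all rows and all $z_0$ in an $n^{-2}$-net of the disc. On the resulting event $\|R(z_0)\|\le n$. So for $|z-z_0|\le n^{-2}$ we have $\|w^\top H(z)\|\ge\frac12\|w^\top H(z_0)\|$ for all $w$. Thus each distance decreases by a factor of at most two.
\end{proof}

\subsection{An integral representation}

\begin{lemma}\label{lem:identity}
Let $A$ be an $n\times n$ matrix with entries in $\{0,1\}$ such that $H(z)$ has full row rank for all $z$. Then
\begin{equation}\label{eq:identity}
\Pi^\top=\frac1\pi\int_\C Z(z)R(z)\qquad\text{and}\qquad\frac1\pi\int_\C\|Z(z)\|_{HS}^2=n-s .
\end{equation}
\end{lemma}

\begin{proof}
The function $R$ is smooth on $\C$. Since $\partial_{\bar z}H=0$ and $\partial_{\bar z}H^*=-\Pi^\top$,
\[
\partial_{\bar z}R=-\Pi^\top(HH^*)^{-1}+H^*(HH^*)^{-1}H\,\Pi^\top(HH^*)^{-1}=-Q\,\Pi^\top R^*R=-ZR .
\]
By \eqref{eq:far}, this is integrable. Moreover, $R(z)=-\Pi^\top/z+O(|z|^{-2})$ as $z\to\infty$. Green's formula gives
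\[
-\int_\C ZR=\lim_{\rho\to\infty}\frac1{2i}\oint_{|z|=\rho}R(z)\,dz=-\pi\,\Pi^\top .
\]
For the second identity, multiply the first by $\Pi$, take the trace, and use
\[
\tr(\Pi ZR)=\tr(Q\,\Pi^\top R^*R\,\Pi Q)=\|Z\|_{HS}^2 .\qedhere
\]
\end{proof}

\subsection{Kernel vectors on the marked coordinates}

\begin{lemma}\label{lem:sample}
There is a constant $\delta>0$ such that, outside an event of probability $e^{-cs}$, if \emph{(P1)} and \emph{(P2)} hold, then the following hold for both $A=M$ and $A=M^\top$.
\begin{itemize}
\item[\emph{(P3)}] There is $O_A\subset O$ with $|O\setminus O_A|\le\delta t/4$ such that $\int_\C\|e_a^\top Z(z)\|^2\le C$ for all $a\in O_A$.
\item[\emph{(P4)}] For every $z$, each unit vector $v\in K(z)$ with $\|v_{[s]}\|<1/2$ has at least $\delta t/2$ coordinates in $O$ of modulus at least $c/\sqrt n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of all vectors considered in (P4). By \eqref{eq:far}, they come from points with $|z|\le2n$. We first show that, for suitable constants $\ep,\delta>0$,
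\begin{equation}\label{eq:spread}
\text{every $v\in\mathcal K$ has at least $\delta n$ coordinates in $(s,n]$ of modulus at least $\ep/\sqrt n$.}
\end{equation}

Suppose that $|z|\ge20C_0\sqrt n$. By (P1) and the equation $z\Pi v=\Pi Av$, the vector $\Pi v$ is within distance $1/20$ of a constant vector. Since $\|\Pi v\|\ge\sqrt3/2$, this gives \eqref{eq:spread} for any $\ep,\delta\le1/2$.

For $|z|\le20C_0\sqrt n$ we use the net argument for compressible vectors \cite{LPRT,RV}. Take an $\ep$-net of the unit vectors with at most $2\delta n$ nonzero coordinates, of size at most $(e/2\delta)^{2\delta n}(3/\ep)^{4\delta n}$. A vector $v$ violating \eqref{eq:spread} is within $3\ep$ of a point $u$ of this net. By (P1),
\[
\|H(z)u-y\1\|\le63\,C_0\,\ep\sqrt n,\qquad\text{where } y=\tfrac dn\1^\top(u-v),\quad|y|\le\sqrt n .
\]
Rounding $z$ and $y$ to a grid of mesh $1/n$ changes the left side by at most $1$.

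Now fix $u,z,y$. If $A=M^\top$, expose the columns of $M$. If $A=M$, then $H(z)u$ involves at most $2\delta n$ columns, and we pass to i.i.d.\ entries by Lemma~\ref{lem:compare}(i). In either case, Lemma~\ref{lem:anti}(d) shows that each coordinate of $H(z)u-y\1$ has modulus at least $c$ with conditional probability at least $c$. By Azuma's inequality,
\[
\P\big(\|H(z)u-y\1\|\le c_0\sqrt n\big)\le e^{2\delta n-c_0n},
\]
where $c_0\le1$ does not depend on $\ep$ or $\delta$. Choose $\ep=c_0/(100C_0)$, and then choose $\delta$ small. A union bound proves \eqref{eq:spread} outside an event of probability $e^{-cn}$.

By (P2), a unit vector in $K(z)$ is within $n|z-z_0|$ of $K(z_0)$, and $\dim K(z_0)=s$. So $\mathcal K$ has an $n^{-2}$-net, contained in $\mathcal K$, of size at most $n^{Cs}$. Also, by \eqref{eq:identity}, at most $\delta(n-s)/8$ indices $a$ satisfy $\int_\C\|e_a^\top Z\|^2>30/\delta$.

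Conjugation by a permutation of $(s,n]$ preserves the law of $M$ and the properties (P1), (P2) and \eqref{eq:spread}. It permutes the coordinates of the vectors in $\mathcal K$ and the norms of the rows of $Z$. We may therefore fix a matrix with these three properties and regard $O$ as a uniformly random $t$-subset of $(s,n]$. By the hypergeometric tail bounds, (P3) fails with probability at most $e^{-ct}$, and (P4) with probability at most $n^{Cs}e^{-ct}$. Since $t=\lam s$, the lemma follows.
\end{proof}

\subsection{The size of a similarity}

\begin{prop}\label{prop:size}
Let $M$ and $M'$ satisfy \emph{(P1)--(P4)}. Let $\Gamma$ be a real matrix such that
\begin{equation}\label{eq:gamma}
\Gamma M=M'\Gamma,\qquad\Gamma e_a=e_a,\qquad e_a^\top\Gamma=e_a^\top\qquad(a\le r).
\end{equation}
Then, for every $T\subset[n]$,
\[
\max\big\{\|\Gamma_{\cdot,T}\|_*,\ \|\Gamma_{T,\cdot}\|_*\big\}\le C_1\,n\sqrt{|T|/s}.
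\]
\end{prop}

\begin{proof}
We treat columns. For rows, the same argument applies to the relation $\Gamma^\top(M')^\top=M^\top\Gamma^\top$.

Let $K,R,Z$ refer to $M$, and let $K'$ refer to $M'$. If $v\in K(z)$, then $(M-zI)v$ is supported on $[s]$. By \eqref{eq:gamma}, so is $(M'-zI)\Gamma v$. Thus $\Gamma v\in K'(z)$. Moreover, $v$ and $\Gamma v$ have the same first $r$ coordinates. Apply (P4) for $M'$, and discard the at most $\delta t/4$ indices of $O\setminus O_M$. This gives
\[
\|\Gamma v\|^2\le4\|v_{[s]}\|^2+\frac{Cn}t\|v_{O_M}\|^2 .
\]
We use this for every column of $Z(z)$ and integrate. By \eqref{eq:identity} and (P3) for $M$,
\begin{equation}\label{eq:GZ}
\int_\C\|\Gamma Z\|_{HS}^2\le4\pi n+\frac{Cn}t\cdot Ct\le Cn .
\end{equation}

The matrix $\E M$ is symmetric with eigenvalues $0$ and $d$. Put $\rho(z)=\min\{|z|,|z-d|\}$. By (P1), $\|R(z)\|\le2/\rho(z)$ whenever $\rho(z)\ge2C_0\sqrt n$. On the two remaining discs we use (P2). Hence, for $T\subset(s,n]$,
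\begin{equation}\label{eq:R}
\int_{|z|\le2n}\|R_{\cdot,T}\|_{HS}^2\le|T|\Big(\frac{Cn}s+C\log n\Big)\le\frac{C|T|n}s .
\end{equation}
For $|z|\ge2n$, applying \eqref{eq:far} to both matrices gives $\|\Gamma ZR\|\le8n/|z|^3$. The integral of this function over $\{|z|\ge2n\}$ is $8\pi$.

By \eqref{eq:identity}, $\Gamma_{\cdot,T}=\frac1\pi\int_\C\Gamma ZR_{\cdot,T}$ for $T\subset(s,n]$. The Cauchy--Schwarz inequality, \eqref{eq:GZ} and \eqref{eq:R} give
\[
\|\Gamma_{\cdot,T}\|_*\le C\sqrt n\,\sqrt{|T|n/s}+8|T| .
\]
Each column with index in $[s]$ adds at most $1$ to the trace norm. Finally, $|T|\le n\sqrt{|T|/s}$.
\end{proof}

\section{Integrality of the similarity}\label{sec:integral}

\begin{lemma}\label{lem:generate}
Outside an event of probability $e^{-cs}$, property \emph{(P2)} implies the following.
\begin{itemize}
\item[\emph{(P5)}] The vectors $M^ke_a$, where $k\ge0$ and $a\le3s$, generate the group $\Z^n$.
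\end{itemize}
\end{lemma}

\begin{proof}
The cokernel of $xI-M$ over $\Z[x]$ is $\Z^n$, with $x$ acting as $M$. Let $F$ consist of the rows $(3s,n]$ of $xI-M$. Its cokernel is the quotient of $\Z^n$ by the vectors in (P5). By Nakayama's lemma, it suffices to show that $F$ has full row rank modulo every maximal ideal $\mm$ of $\Z[x]$.

For $j\in(3s,n]$, let $F_j$ be the submatrix of $xI-M$ with rows $(3s,j]$ and columns $(2s,n]$. Let $\cP_j$ be the set of maximal ideals modulo which the rows of $F_j$ are dependent. We claim that (P2) implies
\begin{equation}\label{eq:list}
|\cP_j|\le n^3 .
\end{equation}
Let $B$ be the principal submatrix of $M$ on $(3s,j]$. The cokernel of $F_j$ is the quotient of $\Z^{j-3s}$ by the vectors $B^kb$, where $k<n$ and $b$ runs over the columns of $F_j$ outside $(3s,j]$. Suppose this group were infinite. Then $B$ would have an eigenvalue $z$ on its complexification, and the rows of $F_j(z)$ would be dependent, contrary to (P2). So the vectors $B^kb$ span $\Q^{j-3s}$. They have norm at most $n^n$, so the cokernel has order at most $n^{n^2}$. Each $\mm\in\cP_j$ contributes a composition factor of order at least $2$, and \eqref{eq:list} follows.

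Reveal the rows in increasing order. The set $\cP_j$ is known after row $j$. For $i>j$ and $\mm\in\cP_j$, the rows of $F_{i-1}$ span a subspace of codimension greater than $s$ modulo $\mm$. By Lemmas~\ref{lem:compare}(i) and \ref{lem:anti}(a), the next row lies in this subspace with conditional probability at most $C\sqrt n\,(1-p/2)^s$. Take a union bound over $i$, $j$ and $\mm$, for those $j$ that satisfy \eqref{eq:list}. Outside an event of probability $e^{-cs}$, no maximal ideal sees a second dependent row. That is, the left kernel of $F_n$ has dimension at most one modulo every $\mm$.

Now condition on the columns $(2s,n]$ of $M$, which determine $F_n$. For each of the at most $n^3$ ideals $\mm\in\cP_n$, let $u_\mm$ span the left kernel. Expose the columns $2s,\dots,s+1$. By Lemma~\ref{lem:anti}(a), $u_\mm$ annihilates all the corresponding columns of $F$ with probability at most $(1-p/2)^s$. A last union bound completes the proof.
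\end{proof}

The first assertion of the next lemma is the uniqueness of minimal realizations \cite{Kal}.

\begin{lemma}\label{lem:realize}
Let $M$ satisfy \emph{(P2)}, and let $M'\in\cM_n$ be $r$-cospectral with $M$. Then the vectors $(M')^ke_a$, $a\le r$, span $\Q^n$, and some $\Gamma\in GL_n(\Q)$ satisfies \eqref{eq:gamma}. If both matrices satisfy \emph{(P5)}, then $\Gamma\in GL_n(\Z)$.
\end{lemma}

\begin{proof}
For large $|z|$,
\[
\frac{\chi_{M^{ab}}(z)}{\chi_M(z)}=1\pm\sum_{k\ge0}\frac{(M^k)_{ba}}{z^{k+1}} .
\]
The entries of $M^k$ and $(M')^k$ are nonnegative, so $(M^k)_{ba}=((M')^k)_{ba}$ for all $k$ and all $a,b\le r$.

Let $U$ have columns $M^ke_a$ and let $V$ have rows $e_a^\top M^k$, for $k<n$ and $a\le r$. Define $U'$ and $V'$ likewise. Then
\[
VU=V'U'\qquad\text{and}\qquad VMU=V'M'U' .
\]
If $\rank U<n$, then $M$ has a left eigenvector vanishing on $[r]$, which contradicts (P2). In the same way, $\rank V=n$. Hence $U'$ and $V'$ have rank $n$, and $\ker U=\ker U'$. Define $\Gamma$ by $\Gamma U=U'$. The displayed equations give $V'\Gamma=V$ and $\Gamma M=M'\Gamma$, which proves \eqref{eq:gamma}. Under (P5), the columns of $U$ generate $\Z^n$, and so do those of $U'$. Therefore $\Gamma\Z^n=\Z^n$.
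\end{proof}

\section{Integer similarities between zero-one matrices}\label{sec:rigid}

For $\Gamma\in GL_n(\Z)$, let $\kappa(\Gamma)$ be the minimum of $\rank(\Gamma-P)$ over all signed permutation matrices $P$.

\subsection{Individual probability}

\begin{lemma}\label{lem:individual}
For every $\Gamma\in GL_n(\Z)$,
\[
\P\big(\Gamma M\Gamma^{-1}\in\cM_n\big)\le(C\sqrt n)^n\,e^{-c\,\kappa(\Gamma)n}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compare}(i), at the cost of the factor $(C\sqrt n)^n$, we may assume that $M$ has i.i.d.\ Bernoulli$(d/n)$ entries. Write $M'=\Gamma M\Gamma^{-1}$ and $\pi_0=\P(M'\in\cM_n)$. We prove three bounds on $\pi_0$.

\emph{Step 1: reduction to a sparse matrix.} Fix a constant $m\ge2$ such that $C/\sqrt m\le1/4$ in Lemma~\ref{lem:anti}(b). Let $T$ be a maximal set of rows, possibly empty, such that the columns of $\Gamma_{T,\cdot}$ contain $m$ disjoint bases $J_1,\dots,J_m$ of $\Q^T$. On our event, $\Gamma_{T,\cdot}M=M'_{T,\cdot}\Gamma$ takes one of $2^{|T|n}$ values. Hence $\pi_0\le2^{-|T|n}$.

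Put $J=\bigcup_iJ_i$, and consider a row of $\Gamma$ outside $T$. Subtracting a combination of the rows in $T$, we obtain a vector $u_i$ vanishing on $J_i$. If every $u_i$ had at least $m$ nonzero entries outside $J$, we could choose distinct such positions for $i=1,\dots,m$ and enlarge $T$. So some $u_i$ has fewer. Consequently $\Gamma=N+F$, where $N$ is rational with fewer than $m$ nonzero entries in each row, and $\rank F\le(m+1)|T|$.

The same argument applies to $(\Gamma^{-1})^\top$ and $M^\top$. It gives $\Gamma^{-1}=N'+F'$, where $N'$ has fewer than $m$ nonzero entries in each column. With $\ell_1=\max\{\rank F,\rank F'\}$, we obtain
\begin{equation}\label{eq:b1}
\pi_0\le e^{-c\ell_1n}.
\end{equation}
We may assume that $\ell_1\le n/2$, since otherwise we are done.

\emph{Step 2: rows with two nonzero entries.} Greedily choose rows $a_1,\dots,a_{\ell_2}$ of $N$, each with at least two nonzero entries outside the supports of the previous ones, until no such row remains. Similarly, choose columns $b_1,\dots,b_q$ of $N'$, each with at least one nonzero entry outside the supports of the previous ones. Then $mq\ge\rank N'\ge n/2$.

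The matrix $M'-NMN'=FM\Gamma^{-1}+NMF'$ lies in a fixed linear space of dimension at most $2\ell_1n$. On our event, each of its entries takes at most $2^{m^2+1}$ values. So there are at most $e^{C\ell_1n}$ possibilities for this matrix. Once it is fixed, each linear form $(NMN')_{a_ib_j}$ must take one of two prescribed values.

In lexicographic order of $(i,j)$, each of these forms involves two entries of $M$ that occur in no earlier form. Varying these two entries produces at least three distinct values. So each constraint fails with conditional probability at least $p^2$, and
\begin{equation}\label{eq:b2}
\pi_0\le e^{C\ell_1n}(1-p^2)^{\ell_2q}\le e^{(C\ell_1-c\ell_2)n}.
\end{equation}

\emph{Step 3: the diagonal.} Put $\ell=\ell_1+m\ell_2$. After setting at most $m\ell_2$ columns of $N$ to zero, we obtain a matrix with at most one nonzero entry in each row. Its rank is at least $n-\ell$. Changing at most $\ell$ of its rows turns it into $PD$, where $P$ is a permutation matrix and $D=\mathrm{diag}(\omega_1,\dots,\omega_n)$ is rational and invertible. Thus $P^{-1}\Gamma=D+F''$ with $\rank F''\le2\ell$. Let $\omega$ be a most frequent value of $|\omega_a|$, and let $\ell_3$ be the number of indices with $|\omega_a|\ne\omega$.

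With $M''=P^{-1}M'P$, we have $M''D-DM=F''M-M''F''$. This matrix lies in a fixed space of dimension at most $4\ell n$, so on our event it takes at most $4^{4\ell n}$ values. Its entry $M''_{ab}\omega_b-\omega_aM_{ab}$ determines $M_{ab}$ whenever $|\omega_a|\ne|\omega_b|$. There are at least $\ell_3n$ such pairs $(a,b)$. Hence
\begin{equation}\label{eq:b3}
\pi_0\le e^{(C\ell_1+C\ell_2-c\ell_3)n}.
\end{equation}

Let $P_1$ be the signed permutation matrix with the signs of $PD$. Then $\rank(\Gamma-\omega P_1)\le2\ell+\ell_3$. If this bound is less than $n$, then $\omega$ is a positive rational eigenvalue of $P_1^{-1}\Gamma\in GL_n(\Z)$, so $\omega=1$. In every case, $\kappa(\Gamma)\le2\ell+\ell_3$. A suitably weighted geometric mean of \eqref{eq:b1}--\eqref{eq:b3} gives $\pi_0\le e^{-c(\ell_1+\ell_2+\ell_3)n}$, and the lemma follows.
\end{proof}

\subsection{Light and thin matrices}

\begin{defn}
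An integer $n\times n$ matrix $\Delta$ is \emph{light} if $\|\Delta_{T,\cdot}\|_*$ and $\|\Delta_{\cdot,T}\|_*$ are at most $(C_1+1)n\sqrt{|T|/s}$ for all $T\subset[n]$.

Let $L$ be $\{0\}$ or $\R\1$. A matrix $\Delta$ of rank $k\ge1$ is \emph{thin modulo $L$} if there is a set $S$ with $|S|\le4n/\lam^2$ such that the restriction of $\row\Delta+L$ to $S^c$ has dimension less than $k/\lam+\dim L$.
\end{defn}

If $\Gamma$ is an integer matrix as in Proposition~\ref{prop:size}, then $\Gamma-P$ is light for every signed permutation matrix $P$. The entries of a light matrix are at most $n/2$ in absolute value.

We will use the following count twice. Let $\Delta$ be light of rank $k$, where $1\le k\le n/\lam^3$. Suppose that a submatrix $B$ formed by some of its rows spans $\row\Delta+L$ together with $L$, after restriction to the complement of a set $S$ with $|S|\le4n/\lam^2$. Given $B$ and $S$, a row of $\Delta$ is determined by its entries on $S$ and at most $k+1$ further entries. Choosing $S$ and $k$ rows spanning $\row\Delta$, we see that
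\begin{equation}\label{eq:overhead}
\text{given $k$ and $B$, there are at most }\exp\big(Ckn\log n/\lam^2\big)\text{ possibilities for $\row\Delta$.}
\end{equation}

\begin{lemma}\label{lem:thin}
With probability at least $1-e^{-cs}$, the following holds.
\begin{itemize}
\item[\emph{(P6)}] Let $(A,L)$ be $(M,\{0\})$ or $(M^\top,\R\1)$. Let $\Delta$ be light, with $1\le\rank\Delta\le n/\lam^3$. If every row of $\Delta A$ belongs to $\{-2,\dots,2\}^n+\row\Delta$, then $\Delta$ is thin modulo $L$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\Delta$ has rank $k$ and violates (P6). Put $m=\lceil n/(k\lam^2)\rceil\ge\lam$. Let $\widehat\Delta$ be $\Delta$, with the row $\1^\top$ appended if $L=\R\1$. Choose $S$ to minimize $|S|+m\rank\widehat\Delta_{\cdot,S^c}$. Comparison with the empty set gives $|S|\le m(k+1)\le4n/\lam^2$.

By minimality, removing a set $S'$ of columns from $\widehat\Delta_{\cdot,S^c}$ lowers the rank by at most $|S'|/m$. By Edmonds' base packing theorem \cite{Edm}, this condition implies that the columns of $\widehat\Delta_{\cdot,S^c}$ contain $m$ disjoint bases of their span. Write the rank of this matrix as $h+\dim L$. Since $\Delta$ is not thin,
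\[
k/\lam\le h\le k .
\]
Let $B$ consist of $h$ rows of $\Delta$ that, together with $L$, span its row space after restriction to $S^c$. Then the columns of $B$ contain $m$ disjoint bases of $\Q^h$. If $L=\R\1$, the columns of $B$ with $\1^\top$ appended contain $m$ disjoint bases of $\Q^{h+1}$.

Fix $k$ and $h$. We count the possible pairs $(B,BA)$. The matrices $B$ are counted by Lemma~\ref{lem:count}, with $\tau=Cn\sqrt{h/s}$. By \eqref{eq:overhead} and the inequality $k\le\lam h$, there are then $e^{o(hn)}$ choices of $\row\Delta$. A vector in $\row\Delta$ is determined by $k$ of its entries, so there are at most $5^{hn}n^{Ckh}$ choices of $BA$. Since $k\log n=o(n)$, the number of pairs is at most
\begin{equation}\label{eq:pairs}
\Big(C+C\sqrt{\frac n{hs}}\Big)^{hn}.
\end{equation}

Next we bound the probability that $BA$ takes a given value, for fixed $B$. If $A=M$, expose the columns. Lemma~\ref{lem:anti}(b) gives the bound $(C/\sqrt m)^{h(n-s)}$, and $m^{hs}=e^{o(hn)}$. If $A=M^\top$, then $B\xi$ is prescribed for each row $\xi$ of $M$. For $\cM_n$, this has probability at most $(C/\sqrt m)^h$ per row. For $\cM_{n,d}$, the sum $\1^\top\xi$ is prescribed as well, so Lemma~\ref{lem:compare}(i) gives $C\sqrt n\,(C/\sqrt m)^{h+1}$ per row. In all cases the probability is at most
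\begin{equation}\label{eq:prob}
\Big(\frac{C\theta}{\sqrt m}\Big)^{hn},\qquad\text{where }\theta=\Big(\frac nm\Big)^{1/(2h)} .
\end{equation}

We have $n/m\le k\lam^2\le h\lam^3$. Hence $\theta\le2\lam^{3/2}$, and
\[
\frac\theta{\sqrt m}\sqrt{\frac n{hs}}\le\frac{2\lam^3}{\sqrt s}=\frac2\lam .
\]
Also, $\theta/\sqrt m\le2/\sqrt\lam$. Indeed, if $h\ge\lam$, then $\theta\le2$ and $m\ge\lam$, while if $h<\lam$, then $m\ge n/\lam^4$. So the product of \eqref{eq:pairs} and \eqref{eq:prob} is at most $(C/\sqrt\lam)^{hn}$. The sum over all $k,h\in[n]$ is at most $e^{-n}$.
\end{proof}

\subsection{The union bounds}

\begin{lemma}\label{lem:union}
With probability at least $1-e^{-n}$, the following holds.
\begin{itemize}
\item[\emph{(P7)}] Let $\Gamma=D+\Delta\in GL_n(\Z)$, where $D$ is diagonal with entries $\pm1$, $\Delta$ is light, and $k=\rank\Delta=\kappa(\Gamma)\ge\lam$. Assume either that $k>n/\lam^3$, or that $\Delta$ is thin modulo $\{0\}$ and $\Delta^\top$ is thin modulo $\R\1$. Then $\Gamma M\Gamma^{-1}\notin\cM_n$.
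\end{itemize}
\end{lemma}

\begin{proof}
For $k\ge\lam$ we have $2^n(C\sqrt n)^n=e^{o(kn)}$. By Lemma~\ref{lem:individual}, it suffices to show that the number of admissible $\Delta$ of rank $k$ is $e^{o(kn)}$, uniformly in $k$.

Suppose that $k\le n/\lam^3$. By thinness, \eqref{eq:overhead} applies with a matrix $B$ having fewer than $k/\lam$ rows. There are at most $n^{Ckn/\lam}$ such matrices, and hence $e^{o(kn)}$ choices of $\row\Delta$. The same holds for the column space. Given both spaces, $\Delta$ is determined by a $k\times k$ submatrix, for which there are $n^{Ck^2}=e^{o(kn)}$ choices.

For $k>n/\lam^3$ we count all light matrices. They satisfy $\|\Delta\|_*\le\tau=Cn^{3/2}/\lam^4$. Put $q=\lceil n/\lam^4\rceil$. The singular value decomposition gives $n\times q$ matrices $X,Y$, with entries bounded by $n$, such that
\[
\|\Delta-XY^\top\|_{HS}^2\le\tau^2/q\le Cn^2/\lam^4 .
\]
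Round the entries of $X$ and $Y$ to multiples of $n^{-4}$. This preserves the last bound, up to the constant, and leaves $n^{Cqn}$ choices. Then $\Delta$ differs from a nearest integer matrix to $XY^\top$ in at most $Cn^2/\lam^4$ entries. So the number of light matrices is at most $\exp(Cn^2\log n/\lam^4)=e^{o(kn)}$.
\end{proof}

\begin{lemma}\label{lem:sparse}
With probability at least $1-e^{-cs}$, the following holds.
\begin{itemize}
\item[\emph{(P8)}] Let $u\in\Z^n\setminus\{0,e_1,\dots,e_n\}$ have at most $n/\lam$ nonzero entries, all bounded by $n$. Then more than $n/\lam$ entries of $u^\top M$ lie outside $\{0,1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For such $u$ and a fair vector $\xi$, we have $\P(u^\top\xi\notin\{0,1\})\ge p^2/4$. This is clear if $u$ has one nonzero entry. Otherwise, varying two coordinates of $\xi$ in the support of $u$ produces at least three values. Exposing the columns, we see that (P8) fails for a fixed $u$ with probability at most $e^{-cn}$. There are $e^{o(n)}$ vectors $u$.
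\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Call a matrix in $\cM$ \emph{typical} if it satisfies (P1)--(P8). By the preceding sections, $M$ is typical with probability at least $1-4/n$.

\begin{prop}\label{prop:typical}
If $M$ and $M'$ are typical and $r$-cospectral, then $M'=PMP^{-1}$ for a permutation matrix $P$ fixing the first $r$ coordinates.
\end{prop}

\begin{proof}
Lemma~\ref{lem:realize} gives $\Gamma\in GL_n(\Z)$ satisfying \eqref{eq:gamma}. Put $k=\kappa(\Gamma)$ and write
\[
\Gamma=P_0\Gamma_1,\qquad\Gamma_1=D+\Delta,\qquad\rank\Delta=k,
\]
where $P_0$ is a permutation matrix and $D=\mathrm{diag}(\omega_1,\dots,\omega_n)$ has entries $\pm1$. Then $\kappa(\Gamma_1)=k$, and $\Delta$ is light by Proposition~\ref{prop:size}. The matrix $M''=\Gamma_1M\Gamma_1^{-1}=P_0^{-1}M'P_0$ lies in $\cM$. It satisfies (P6), since this property is invariant under relabeling. Moreover,
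\[
\Delta M-M''\Delta=M''D-DM,
\]
and the right side has entries in $\{-2,\dots,2\}$.

Suppose that $1\le k\le n/\lam^3$. Then (P6) for $M$ shows that $\Delta$ is thin modulo $\{0\}$. After transposing the last equation, (P6) for $M''$ shows that $\Delta^\top$ is thin modulo $\R\1$. Therefore (P7) for $M$ excludes all values $k\ge\lam$.

So $k<\lam$. Thinness now gives a set $S$ with $|S|\le8n/\lam^2$ such that the columns of $\Delta$ outside $S$ vanish and the rows of $\Delta$ outside $S$ are all equal. If $k=0$, this holds with $S=\emptyset$. Comparing columns in $\Gamma_1M=M''\Gamma_1$, we obtain
\begin{equation}\label{eq:last}
(\Gamma_1M)_{ij}=\omega_jM''_{ij}\qquad\text{for all }i\in[n],\ j\notin S .
\end{equation}

Suppose that $\omega_i=1$ and $\omega_{i'}=-1$ for some $i,i'\notin S$. The corresponding rows of $\Gamma_1$ differ by $e_i+e_{i'}$. Then \eqref{eq:last} gives $M_{ij}+M_{i'j}\le1$ for all $j\notin S$, contradicting (P8). Hence $\omega_j$ has a constant value $\omega$ outside $S$.

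Each row $u$ of $\omega\Gamma_1$ is nonzero and has at most $|S|+1\le n/\lam$ nonzero entries, all bounded by $n$. By \eqref{eq:last}, the entries of $u^\top M$ outside $S$ lie in $\{0,1\}$. By (P8), $u$ is a coordinate vector. Since $\Gamma$ is invertible, $\omega\Gamma$ is a permutation matrix. Finally, \eqref{eq:gamma} shows that $\omega=1$ and that $\Gamma$ fixes the first $r$ coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the group of permutation matrices fixing the first $r$ coordinates. It acts on $\cM$ by conjugation, and each class of $r$-cospectral matrices is a union of orbits.

Consider a class containing a typical matrix, and let $M'$ be any member of it. An element of $G$ commuting with $M'$ fixes all the vectors $(M')^ke_a$ with $a\le r$. These span $\Q^n$ by Lemma~\ref{lem:realize}, so the element is the identity. Thus every orbit in the class has exactly $|G|$ elements.

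By Proposition~\ref{prop:typical}, all typical members of the class lie in one orbit. If the class contains a second orbit, it therefore has at least as many atypical members as typical ones. Summing over classes, we find that the number of typical matrices for which the conclusion of the theorem fails is at most the number of atypical matrices. Hence the conclusion fails with probability at most $2\cdot4/n$.
\end{proof}

\section{Fewer spectra and sparser matrices}\label{sec:open}

We have not optimized the exponent $10$. The distance estimates and the union bounds above all need $s$ to be at least of order $\log n$, so the proof does not reach bounded $r$. We expect that one spectrum is enough.

\begin{con}
Let $M$ be uniform on $\cM_n$. With probability $1-o(1)$, every matrix in $\cM_n$ with characteristic polynomial $\chi_M$ is conjugate to $M$ or to $M^\top$ by a permutation matrix.
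\end{con}

Theorem~\ref{thm:main} covers only $d$ proportional to $n$. For $d\le(1-\ep)\log n$, a random combinatorial matrix has a zero column with high probability \cite[Section~8]{LLY}. If its index exceeds $r$, the row with the same index can be changed arbitrarily without affecting any of our spectra. We expect that such local obstructions are the only ones.

\begin{con}
There is a constant $C$ such that the conclusion of Theorem~\ref{thm:main} holds for $\cM_{n,d}$ with probability $1-o(1)$ whenever $C\log n\le d\le n/2$.
\end{con}

\begin{thebibliography}{99}\small

\bibitem{vDH} E.~R.~van Dam and W.~H.~Haemers. Which graphs are determined by their spectrum? \emph{Linear Algebra Appl.} 373 (2003), 241--272.

\bibitem{Edm} J.~Edmonds. Lehman's switching game and a theorem of Tutte and Nash-Williams. \emph{J. Res. Nat. Bur. Standards} 69B (1965), 73--77.

\bibitem{FJZ} A.~Ferber, V.~Jain and Y.~Zhao. On the number of Hadamard matrices via anti-concentration. \emph{Combin. Probab. Comput.} 31 (2022).

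\bibitem{Hae} W.~H.~Haemers. Are almost all graphs determined by their spectrum? \emph{Not. S. Afr. Math. Soc.} 47 (2016).

\bibitem{Hal} G.~Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.} 8 (1977), 197--211.

\bibitem{KKS} J.~Kahn, J.~Koml\'os and E.~Szemer\'edi. On the probability that a random $\pm1$-matrix is singular. \emph{J. Amer. Math. Soc.} 8 (1995), 223--240.

\bibitem{Kal} R.~E.~Kalman. Mathematical description of linear dynamical systems. \emph{J. SIAM Control Ser. A} 1 (1963), 152--192.

\bibitem{KK} I.~Koval and M.~Kwan. Exponentially many graphs are determined by their spectrum. \emph{Q. J. Math.} 75 (2024), 869--899.

\bibitem{LLY} D.~Li, A.~E.~Litvak and T.~Yu. Least singular values of shifted sparse random combinatorial matrices. arXiv:2604.10446.

\bibitem{LPRT} A.~E.~Litvak, A.~Pajor, M.~Rudelson and N.~Tomczak-Jaegermann. Smallest singular value of random matrices and geometry of random polytopes. \emph{Adv. Math.} 195 (2005), 491--523.

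\bibitem{LO} K.~Luh and S.~O'Rourke. Eigenvectors and controllability of non-Hermitian random matrices and directed graphs. \emph{Electron. J. Probab.} 26 (2021).

\bibitem{MH} C.~Martin and R.~Hermann. Applications of algebraic geometry to systems theory: the McMillan degree and Kronecker indices of transfer functions as topological and holomorphic system invariants. \emph{SIAM J. Control Optim.} 16 (1978), 743--755.

\bibitem{NV} H.~H.~Nguyen and V.~Vu. Circular law for random discrete matrices of given row sum. \emph{J. Comb.} 4 (2013), 1--30.

\bibitem{NW} H.~H.~Nguyen and M.~M.~Wood. Random integral matrices: universality of surjectivity and the cokernel. \emph{Invent. Math.} 228 (2022), 1--76.

\bibitem{Odl} A.~M.~Odlyzko. On subspaces spanned by random selections of $\pm1$ vectors. \emph{J. Combin. Theory Ser. A} 47 (1988), 124--133.

\bibitem{RV} M.~Rudelson and R.~Vershynin. The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.} 218 (2008), 600--633.

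\bibitem{Tao} T.~Tao. \emph{Topics in Random Matrix Theory}. Amer. Math. Soc., 2012.

\bibitem{TV} T.~Tao and V.~Vu. Random matrices: universality of ESDs and the circular law (with an appendix by M.~Krishnapur). \emph{Ann. Probab.} 38 (2010), 2023--2065.

\bibitem{Vu} V.~Vu. Recent progress in combinatorial random matrix theory. \emph{Probab. Surv.} 18 (2021), 179--200.

\bibitem{WX} W.~Wang and C.-X.~Xu. A sufficient condition for a family of graphs being determined by their generalized spectra. \emph{European J. Combin.} 27 (2006), 826--840.

\bibitem{WZ} W.~Wang and D.~Zhao. Almost all graphs have no cospectral mate with fixed level. Preprint.

\bibitem{X1} Z.~Xiang. Almost all graphs are determined by their generalized spectrum. arXiv:2610.11047.

\bibitem{X2} Z.~Xiang. Natural graph spectra. arXiv:2602.00936.

\bibitem{Zh} D.~Zhao. Almost all graphs have no cospectral mates with height relative small to its order. arXiv:2604.02165.

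\end{thebibliography}
\end{document}
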